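\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}{Definition}
\newtheorem{Remark}{Remark}

\newcommand{\fa}{\mathcal{F}}
\newcommand{\tfa}{\tilde{\mathcal{F}}}
\newcommand{\bc}{\mathbb{C}}
\newcommand{\bq}{\mathbb{Q}}
\newcommand{\bd}{\mathbb{D}}
\DeclareMathOperator{\Res}{Res}

\title{A short proof of the Globalization theorem\\ for germs of holomorphic foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Camacho and Sc\'ardua proved that the extension of a meromorphic form across the separatrices of a plane foliation germ can be tested on its resolution. We prove this theorem by a dimension count, which also shows that the hypothesis on the dicritical components can be omitted.
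\end{abstract}

\section{Introduction}

Near each point of a complex surface, a holomorphic foliation is generated by a holomorphic vector field $X$ with isolated zeros. These zeros are its \emph{singularities}. A \emph{separatrix} at a singularity $p$ is an irreducible germ of invariant analytic curve through $p$. The singularity is \emph{irreducible} if the eigenvalues of $DX(p)$ can be ordered so that $\mu_1\neq0$ and $\lambda=\mu_2/\mu_1$ is not a positive rational number. There are two classical types (see \cite{Brunella}).

\begin{itemize}
\item[(Irr.1)] $\lambda\neq0$. There are exactly two separatrices, smooth and tangent to the two eigendirections. The point is \emph{resonant} if $\lambda\in\bq$, and \emph{nonresonant} otherwise.

\item[(Irr.2)] $\lambda=0$, the \emph{saddle-node}. One smooth separatrix is tangent to the eigendirection of $\mu_1$. There is at most one other, the \emph{central manifold}, which is smooth and tangent to the kernel.
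\end{itemize}

We call a separatrix \emph{strong} when the eigenvalue along it is nonzero. Thus a saddle-node has one strong separatrix, and a point of type (Irr.1) has two.

Let $\fa$ be a foliation on a neighborhood $U$ of $0\in\bc^2$ whose only singularity is the origin. By Seidenberg's theorem \cite{Seidenberg} there is a finite composition of point blow-ups $\pi\colon\tilde U\to U$, the \emph{resolution}, after which the foliation $\tfa=\pi^*\fa$ has only irreducible singularities. Moreover, each component of the \emph{exceptional divisor} $E=\pi^{-1}(0)$ is either invariant or everywhere transverse to $\tfa$. Components of the second kind are called \emph{dicritical}. If the origin is already irreducible, $\pi$ is the identity.

A \emph{ring} on a separatrix is a neighborhood, in the surface, of an annulus that lies in the separatrix and surrounds the singularity. Following \cite{CSc}, a \emph{fundamental domain} at a regular or irreducible point $p$ is obtained from a neighborhood of $p$ as follows.

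\begin{itemize}
\item[(E.0)] If $p$ is regular, remove a smooth curve through $p$ transverse to the foliation.
\item[(E.1)] If $p$ is nonresonant, remove the separatrices.
\item[(E.2)] If $p$ is resonant, remove the separatrices and add a ring on either of them.
\item[(E.3)] If $p$ is a saddle-node, remove the separatrices and add a ring on the strong one.
\end{itemize}

\subsection{The Globalization Theorem}

If the resolution has no dicritical component, $\fa$ has finitely many separatrices and we let $C$ be their union. Otherwise we let $C$ be any finite union of separatrices (see Remark~\ref{rem:dicritical}). We take $U$ so small that each separatrix in $C$ is a closed irreducible curve in $U$ which, minus the origin, is a punctured disk. A separatrix is \emph{resonant} if the multiplier of its holonomy around the puncture is a root of unity. This includes the case of trivial holonomy.

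\begin{Definition}[\cite{CSc}]
When the origin is not irreducible, a \emph{fundamental domain} of $\fa$ is the union of $U\setminus C$ with one ring on each resonant separatrix in $C$.

A meromorphic $q$-form given off the separatrices is \emph{extensible} if each meromorphic extension of it to a fundamental domain extends meromorphically to the whole neighborhood. A meromorphic $q$-form $\xi$ on $U\setminus C$ is \emph{infinitesimally extensible} if $\pi^*\xi$ is extensible at every singularity of $\tfa$ and at a generic point of every dicritical component.
\end{Definition}

The following is the main theorem of Camacho and Sc\'ardua \cite[Theorem 1]{CSc}.

\begin{Theorem}[Globalization theorem]\label{thm:main}
Let $\fa$ be a germ of holomorphic foliation with an isolated singularity at $0\in\bc^2$, and let $U$ and $C$ be as above. Every infinitesimally extensible meromorphic $q$-form on $U\setminus C$ is extensible.
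\end{Theorem}

The proof in \cite{CSc} divides the resolution into linear chains, estimates indices along them by continued fractions, and carries the form along by two nested inductions, with separate lemmas for dicritical components. We keep its two classical tools, Levi's extension theorem and the index theorem, but look directly at the set where the form fails to extend. If this set contains $n\geq1$ invariant components of $E$, they meet in at most $n-1$ points. One linear equation at each of these points then gives a nonzero divisor of self-intersection zero, which is impossible. The idea of reaching a contradiction through such a divisor comes from the proofs of the separatrix theorem by Sebastiani \cite{Sebastiani} and Toma \cite{Toma}. Remark~\ref{rem:credit} compares the arguments.

\begin{Remark}\label{rem:dicritical}
In \cite{CSc} the removed set is written as the union of all separatrices, even for dicritical germs. In that case the union is not a curve: in $\tilde U$ it covers a neighborhood of the generic point of a dicritical component $\{x=0\}$. If all of it were removed, any meromorphic form on a domain (E.0) at that point would count as an extension of $\pi^*\xi$, including one with coefficient $e^{1/x}$. No form would then be infinitesimally extensible, and the theorem would hold vacuously. Allowing any finite union of separatrices gives the dicritical case its content.
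\end{Remark}

\section{Resolution of singularities}

\subsection{The Index theorem}

Let $B$ be a smooth invariant curve through a point $p$. In coordinates centered at $p$ with $B=\{y=0\}$, the foliation is generated by $X=f\,\partial_x+yg\,\partial_y$, where $f(x,0)\not\equiv0$. The \emph{index} of $B$ at $p$ is
\[
i_p(B)=\Res_{x=0}\frac{g(x,0)}{f(x,0)}\,dx .
\]
It vanishes if $p$ is regular. If $B$ is a strong separatrix, then $f(x,0)$ has a simple zero, and the index is $g(0,0)/f_x(0,0)$, the other eigenvalue divided by the eigenvalue along $B$. This gives (I.1) and (I.2) below. Linearizing the equation $dy/dx=yg/f$ of the leaves along $y=0$ gives (I.3).

\begin{itemize}
\item[(I.1)] The index is zero at a regular point, and for the strong separatrix of a saddle-node.
\item[(I.2)] At a resonant point the two indices are rational and their product is $1$.
\item[(I.3)] The holonomy of $B$ around $p$ has multiplier $\exp(2\pi\sqrt{-1}\;i_p(B))$.
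\end{itemize}

The index theorem of Camacho and Sad \cite{CS} states that every smooth compact invariant curve $P$ satisfies
\begin{equation}\label{eq:index}
P\cdot P=\sum_{p\in P}i_p(P).
\end{equation}

\subsection{The exceptional divisor}

The components of $E$ are smooth rational curves with normal crossings. Their crossing points are called \emph{corners}. We recall two standard facts.

\begin{Lemma}\label{lem:divisor}
Let $P_1,\dots,P_n$ be distinct components of $E$, with $n\geq1$. They meet one another in at most $n-1$ corners, and $D\cdot D<0$ for every nonzero real combination $D=\sum x_jP_j$.
\end{Lemma}

\begin{proof}
Each blow-up after the first either attaches a new vertex to the dual graph by one edge or subdivides an edge. So this graph is a tree, and any $n$ of its vertices span at most $n-1$ edges. After a blow-up $\sigma$ with exceptional curve $P$, every real combination of exceptional components has the form $\sigma^*D'+cP$, with $D'$ a combination of the earlier ones. Its self-intersection is $D'\cdot D'-c^2$, and the second claim follows by induction.
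\end{proof}

\section{Proof of the Globalization theorem}

If the origin is irreducible, the hypothesis and the conclusion of Theorem~\ref{thm:main} coincide. We assume from now on that it is not. We begin with the dimension count.

\begin{Proposition}\label{prop:count}
Let $K$ be a union of invariant components of $E$. Suppose that every singularity of $\tfa$ on $K$ is resonant or a saddle-node, and has all its strong separatrices in $K$. Then $K$ is empty.
\end{Proposition}

\begin{proof}
Suppose $K=P_1\cup\dots\cup P_n$ with $n\geq1$, and let $D=\sum x_jP_j$ with real unknowns $x_j$. A point lying on only one $P_j$ is either regular or a saddle-node with strong separatrix $P_j$, so its index is zero by (I.1). Hence \eqref{eq:index} gives
\begin{equation}\label{eq:square}
D\cdot D=\sum_{p=P_j\cap P_k}\bigl(a_p\,x_j^2+2x_jx_k+b_p\,x_k^2\bigr),
\end{equation}
where the sum has one term for each corner $p$ of $K$, and $a_p=i_p(P_j)$, $b_p=i_p(P_k)$.

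Each such corner is a singularity, since two invariant curves cross there. Name its branches so that $P_j$ is strong. By (I.1) and (I.2), $a_p$ is rational, and either $a_p=0$ or $a_pb_p=1$. Therefore the real linear equation
\[
x_k=-a_p\,x_j
\]
turns the term of $p$ in \eqref{eq:square} into $a_p(a_pb_p-1)\,x_j^2=0$.

By Lemma~\ref{lem:divisor} there are at most $n-1$ such equations. As there are $n$ unknowns, they have a common nonzero solution. For this solution $D\neq0$ and $D\cdot D=0$, contradicting Lemma~\ref{lem:divisor}.
\end{proof}

Now let $\xi$ be an infinitesimally extensible $q$-form on $U\setminus C$. The form $\tilde\xi=\pi^*\xi$ is meromorphic off the curve $\Gamma=E\cup\pi^{-1}(C)$. Define the closed set
\[
Z=\{p\in\Gamma:\ \tilde\xi\text{ has no meromorphic extension to a neighborhood of }p\}.
\]
Local extensions are unique, so together they give a meromorphic form on $\tilde U\setminus Z$.

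We use Levi's extension theorem \cite{Siu} in the following form, applied to the coefficients of a form. Here $\bd$ is the unit disk and $\bd^*=\bd\setminus\{0\}$.

\begin{quote}
\emph{If $V\subset\bd$ is open and nonempty, every meromorphic function on $(\bd\times\bd^*)\cup(V\times\bd)$ extends meromorphically to $\bd\times\bd$.}
\end{quote}
Taking $V=\bd^*$ shows that meromorphic forms extend across isolated points.

\begin{Lemma}\label{lem:levi}
$Z$ is a union of irreducible components of $\Gamma$.
\end{Lemma}

\begin{proof}
Let $A$ be a component of $\Gamma$, and let $A^\circ$ be $A$ minus the singular points of the curve $\Gamma$. Each point of $A^\circ$ lies in a bidisk in which $\Gamma=\bd\times\{0\}$. By Levi's theorem, $Z$ contains either all or none of $\bd\times\{0\}$. Since $A^\circ$ is connected and $Z$ is closed, either $A\subset Z$ or $A^\circ\cap Z=\emptyset$. So $Z$ is a union of components and isolated points, and Levi's theorem excludes the isolated points.
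\end{proof}

\begin{Lemma}\label{lem:local}
Every singularity $p$ of $\tfa$ in $Z$ is resonant or a saddle-node, and has all its strong separatrices in $Z$.
\end{Lemma}

\begin{proof}
If $p$ is nonresonant, $\tilde\xi$ is already meromorphic on a domain (E.1). If $p$ is resonant or a saddle-node and has a strong separatrix not contained in the curve $Z$, then a small ring on that separatrix misses $Z$. So $\tilde\xi$ extends to a domain (E.2) or (E.3). In each case extensibility at $p$ gives $p\notin Z$.
\end{proof}

\begin{Lemma}\label{lem:ring}
Suppose that $\xi$ extends meromorphically to a fundamental domain of $\fa$. Let $B\subset Z$ be a germ of smooth invariant curve at a point $p\in E$, with $i_p(B)\in\bq$. Then $B$ lies in an invariant component of $E$ contained in $Z$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:levi}, $B$ lies in a component $A\subset Z$ of $\Gamma$, which is invariant because $B$ is. If $A\not\subset E$, then $A$ is the strict transform of a separatrix $S\subset C$. As $\pi$ is an isomorphism off $E$, the curves $S$ and $B$ have the same holonomy, so $S$ is resonant by (I.3). Then $\xi$ extends to a ring on $S$, contradicting $A\subset Z$.
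\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\xi$ extends meromorphically to a fundamental domain of $\fa$. Let $K$ be the union of the invariant components of $E$ contained in $Z$.

Let $p\in Z$ be a singularity of $\tfa$. By Lemma~\ref{lem:local} it is resonant or a saddle-node, and its strong separatrices lie in $Z$. Their indices are rational by (I.1) and (I.2), so they lie in $K$ by Lemma~\ref{lem:ring}. Proposition~\ref{prop:count} now gives $K=\emptyset$. Since every singularity has a strong separatrix, $Z$ contains no singularity of $\tfa$.

A component of $Z$ not contained in $E$ would be the strict transform of a separatrix. It would meet $E$ at a regular point of $\tfa$, where it is smooth and has index zero. This is impossible by Lemma~\ref{lem:ring}. Hence $Z\subset E$, so $\xi$ extends meromorphically to $U\setminus\{0\}$, and then to $U$ by Levi's theorem. Since $U\setminus C$ is dense, this extension agrees with the given one on the fundamental domain.
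\end{proof}

\begin{Remark}
The proof never uses extensibility at the generic points of the dicritical components, so that hypothesis can be dropped. Rings are also unnecessary on separatrices whose strict transforms are central manifolds, because Lemma~\ref{lem:ring} is applied only to strong separatrices and at regular points.
\end{Remark}

\begin{Remark}\label{rem:credit}
The statement of Proposition~\ref{prop:count} is not new. It follows from a theorem of Camacho and Rosas \cite[Theorem 4]{CR}, which refines \cite{Camacho} and is proved by propagating index inequalities through the levels of a rooted tree. It also follows from the method of Sebastiani and Toma \cite{Sebastiani,Toma}, presented in \cite{Brunella} and \cite[\S3]{Santos}. That method cuts the tree at the saddle-node corners, selects a piece containing no central manifold, and constructs on that piece a divisor orthogonal to all its components. Here we ask only that each term of \eqref{eq:square} vanish, and we allow coefficients to be zero. Saddle-nodes and resonant corners then impose the same equation, and counting equations replaces both the selection and the construction.
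\end{Remark}

\section{Application to generalized curves}

A germ is a \emph{generalized curve} if its resolution has no saddle-node. For such germs the rings can sometimes be omitted altogether.

\begin{Corollary}\label{cor:gc}
Let $\fa$ be a generalized curve such that each connected component of the invariant part of $E$ contains a nonresonant singularity. Suppose that no separatrix in $C$ crosses a dicritical component. Then every infinitesimally extensible form on $U\setminus C$ extends meromorphically to $U$.
\end{Corollary}

\begin{proof}
Lemmas~\ref{lem:levi} and~\ref{lem:local} require no rings on the separatrices of $\fa$. Two invariant components of $\Gamma$ can meet only at a singularity, where both are strong. So if $Z$ contains one invariant component, Lemma~\ref{lem:local} shows that it contains a whole connected component of the invariant part of $\Gamma$. By hypothesis the latter contains a nonresonant singularity, which contradicts the same lemma. Hence $Z\subset E$, and Levi's theorem applies at the origin.
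\end{proof}

This is the counterpart, for arbitrary forms, of \cite[Corollary 1]{CSc}, which concerns the one-forms attached to a projective transverse structure. The infinitesimal extensibility of those one-forms is a separate local question, treated in \cite[\S4]{CSc} and not used here.

\end{document}
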